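# A short proof of the lower bound 2dR for the regularity radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baburin, Bouniaev, Dolbilin, Erokhovets, Garber, Krivovichev and Schulte proved that equivalence of all clusters of radius $2dR-\varepsilon$ does not force a Delone set in $\mathbb R^d$ to be regular. We give a short proof from the definitions. The example is given by one congruence modulo 3 in each horizontal coordinate. It is not regular because one vertical line contains two of its points, while another contains infinitely many.

## 1. Background and statement

A set $X\subset\mathbb R^d$ is a *Delone set of type $(r,R)$* if every open ball of radius $r$ contains at most one point of $X$, and every closed ball of radius $R$ contains at least one. It is *regular* if its symmetry group is transitive on its points. The *$\rho$-cluster* at $p\in X$ is $\{q\in X:|q-p|\le\rho\}$. Two clusters are *equivalent* if an isometry maps one onto the other, centre to centre.

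The *regularity radius* $\hat\rho_d$ is the infimum of the $\rho$ for which equivalence of all $\rho$-clusters forces a Delone set of type $(r,R)$ to be regular. Here $R$ is fixed and $r$ may vary. This is also the setting of the lower bound in [1], whose proof chooses $r$ in terms of $\varepsilon$.

**Known results.** The subject begins with the local criterion of Delone, Dolbilin, Shtogrin and Galiulin [2]. One has $\hat\rho_1=2R$. By work of Shtogrin and Dolbilin, $\hat\rho_2=4R$ and $\hat\rho_3\le10R$; see [1, 3]. For upper bounds in higher dimensions, see [4].

The best general lower bound I know is $\hat\rho_d\ge2dR$, due to Baburin et al. [1, Theorems 5.8 and 5.9]. They construct a family of layered "Engel sets", inspired by Engel [5]. They then analyse the isometries between clusters of these sets and determine which members of the family are regular. Theirs is the only proof I know, although I could not search the literature. None of these results is used below.

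**Theorem.** *Let $d\ge2$ and $0<r<R/\sqrt d$. There is a non-regular Delone set in $\mathbb R^d$ of type $(r,R)$, with both parameters optimal, whose $\rho$-clusters are all equivalent for every*
$$\rho<2d\sqrt{R^2-(d-1)r^2}.$$

The right-hand side tends to $2dR$ as $r\to0$. This gives the main theorem of [1]:

**Corollary.** *Let $d\ge2$, $R>0$ and $0<\varepsilon<2dR$. For every sufficiently small $r>0$ there is a non-regular Delone set of type $(r,R)$ in $\mathbb R^d$ whose $(2dR-\varepsilon)$-clusters are all equivalent. Hence $\hat\rho_d\ge2dR$.*

**What is new.** The contribution is the proof. We arrange the layers so that one horizontal position occurs exactly twice and another occurs infinitely often. Non-regularity then follows by counting points on two lines. This removes the rigidity analysis and the classification, which make up most of the original argument.

The underlying geometry, with doubled cubic layers displaced along the coordinate axes in turn, comes from [1]. Our example is a translate of a particular Engel set. The use of three residues is suggested by the classical $ABC$ notation for close packings and their stacking faults.

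## 2. Proof of the theorem

Put $n=d-1$, rescale so that $r=3/2$, and let $h=2\sqrt{R^2-nr^2}$. Then
$$h>3,\qquad R^2=\tfrac94n+\tfrac14h^2,$$
and the condition on $\rho$ reads $\rho<dh$. We call the last coordinate direction *vertical*.

### The set

Take the sequence
$$(c_k)_{k\in\mathbb Z}=(\dots,0,1,0,1,\mathbf 2,1,0,1,0,\dots),$$
in which $c_0=2$, and $c_k\in\{0,1\}$ is the parity of $k$ for $k\neq0$. Define
$$X=\Big\{(x_1,\dots,x_n,mh)\ :\ m,x_i\in\mathbb Z,\quad x_i\equiv c_{\lfloor (m-2i)/(2n)\rfloor}\pmod 3\ \text{ for } i=1,\dots,n\Big\}.$$

The points with a given $m$ form *layer $m$*, a translate of $3\mathbb Z^n$. For example, when $d=3$ the residues are as follows.

| $m$ | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $x_1$ | 1 | 1 | 1 | 1 | **2** | **2** | **2** | **2** | 1 | 1 | 1 | 1 | 0 | 0 | 0 | 0 |
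| $x_2$ | 0 | 0 | 1 | 1 | 1 | 1 | **2** | **2** | **2** | **2** | 1 | 1 | 1 | 1 | 0 | 0 |

### Step 1. $X$ is not regular

Since $h>3$, the shortest nonzero differences of points of $X$ are $\pm3e_1,\dots,\pm3e_n$. The linear part of a symmetry of $X$ permutes these vectors, so it preserves their orthogonal complement. Thus symmetries map vertical lines to vertical lines.

The vertical line over $(1,\dots,1)$ meets layer $4nj$ for every $j\in\mathbb Z$, since $c_{2j-1}=1$. The vertical line over $(2,\dots,2)$ meets layer $m$ exactly when $0\le m-2i<2n$ for all $i$, that is, when $m=2n$ or $m=2n+1$.

The first line therefore contains infinitely many points of $X$, and the second contains two. No symmetry can map a point of the first to a point of the second.

### Step 2. All $\rho$-clusters are equivalent for $\rho<dh$

Say that $x_i$ *switches at level* $m-\frac12$ if its residues in layers $m-1$ and $m$ differ. Consecutive terms of $(c_k)$ are distinct modulo 3, so
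$$x_i\text{ switches exactly at the levels in }P_i=2i-\tfrac12+2n\mathbb Z.\tag{$*$}$$
The sets $P_1,\dots,P_n$ are the $n$ cosets of $2n\mathbb Z$ contained in $2\mathbb Z-\frac12$. Each $P_i$ has exactly one element $s_i$ between $-n$ and $n$.

Given $p\in X$, translate $X$ so that $p$ is the origin. This shifts all levels by an integer. The switching sets are now the $n$ cosets of $2n\mathbb Z$ contained in either $2\mathbb Z-\frac12$ or $2\mathbb Z+\frac12$. In the second case, reverse the vertical axis, which negates the levels and gives the first case. Then permute $x_1,\dots,x_n$ so that $(*)$ holds again.

Within layers $-n,\dots,n$, the coordinate $x_i$ switches only at $s_i$. Its residue is therefore $0$ on the origin's side of $s_i$, and a constant $\pm1$ on the other side. Replacing $x_i$ by $-x_i$ if necessary, make this constant $+1$. For $|m|\le n$, layer $m$ is now given by
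$$x_i\equiv\begin{cases}1&\text{if $s_i$ lies between $0$ and $m$},\\0&\text{otherwise}\end{cases}\pmod 3\qquad(i=1,\dots,n).$$

This description does not depend on $p$. All other layers are at distance at least $(n+1)h=dh>\rho$ from the origin. Hence every $\rho$-cluster is equivalent to one fixed cluster.

### Step 3. $X$ has type $(r,R)$, with both parameters optimal

The minimum distance in $X$ is $3=2r$. Any point of $\mathbb R^d$ can be moved into $X$ by changing its height by at most $h/2$, and then each other coordinate by at most $3/2$. Its squared distance from $X$ is thus at most $\frac14h^2+\frac94n=R^2$.

It remains to see that $R$ cannot be decreased. All residues in layers $0$ and $1$ equal $1$. By $(*)$, for $k\ge0$ at most $k$ residues differ from $1$ in each of the layers $-k$ and $1+k$. The squared distance from $(\frac52,\dots,\frac52,\frac h2)$ to either of these layers is therefore at least
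$$\tfrac94(n-k)+\left(k+\tfrac12\right)^2h^2\ \ge\ \tfrac94n+\tfrac14h^2=R^2.\qquad\blacksquare$$

## 3. Dimension one

The bound $\hat\rho_d\ge2dR$ is also stated in [1] for $d=1$. Given $0<\rho<2R$, choose $g$ with $\rho<g<2R$ and take
$$\{\dots,-4R,\,-2R,\,0,\ g,\ g+2R,\ g+4R,\dots\}.$$
This set has type $(g/2,R)$, and all its $\rho$-clusters are single points. It is not regular, since exactly two of its points have a neighbour at distance $g$. So the bound holds for all $d\ge1$.

## 4. Comparison with the original proof

Steps 2 and 3 correspond to Lemma 5.1, Theorem 5.2 and Proposition 3.1 of [1]. Step 2 uses the same kinds of isometries as that lemma, but reduces every cluster to one explicit form.

The main saving is in non-regularity, which [1] obtains in four stages:

1. It constructs chains of unique nearest points through successive layers (Lemma 5.3).
2. It proves that cluster isometries respect the layers and these chains, with an orientation depending on parity (Lemma 5.4).
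3. It derives a recurrence on the displacements that characterises the regular Engel sets (Theorem 5.6).
4. It concludes that only two sets with given initial data are regular (Corollary 5.7).

Even when restricted to a single example, that method has to track how a symmetry acts on successive displacements. Step 1 replaces all four stages and uses only the fact that symmetries preserve the vertical direction. The classification of Engel sets and the computation of their cluster groups in [1] are separate results, which are neither needed nor reproved here.

## References

Bibliographic details are given from memory. The references serve only for credit and context.

1. I. A. Baburin, M. Bouniaev, N. Dolbilin, N. Yu. Erokhovets, A. Garber, S. V. Krivovichev, E. Schulte, *On the origin of crystallinity: a lower bound for the regularity radius of Delone sets*, Acta Cryst. A74 (2018); arXiv:1804.05035.
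2. B. N. Delone, N. P. Dolbilin, M. I. Shtogrin, R. V. Galiulin, *A local criterion for regularity of a system of points*, Dokl. Akad. Nauk SSSR 227 (1976).
3. N. Dolbilin, A. Garber, U. Leopold, E. Schulte, *On the regularity radius of Delone sets in $\mathbb R^3$*, Discrete Comput. Geom. 66 (2021).
4. N. Dolbilin, A. Garber, E. Schulte, M. Senechal, *Bounds for the regularity radius of Delone sets*, Discrete Comput. Geom. (published online 2024).
5. P. Engel, *Geometric Crystallography*, Reidel, Dordrecht, 1986.
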